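# A short proof of Adams's theorem on stabilizers in higher order frame bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected $n$-dimensional Lie group act smoothly on a manifold, with no nontrivial element fixing a nonempty open set pointwise. Adams proved that, over a dense open invariant set, the stabilizer of every frame of order $n$ is a discrete, finitely generated, free abelian, central subgroup. We give a short proof that works in one coordinate chart. It replaces the local freeness theorem behind the original proof by a one-paragraph induction in calculus. As a by-product, for $n\ge2$ we lower the order to $n-1$, which is optimal.

## 1. Introduction

Manifolds and actions are $C^\infty$, and manifolds need not be connected. An action of $G$ on $M$ is *fixpoint rare* if no $g\ne1$ fixes a nonempty open set pointwise. A *$k$-frame at $p\in M$* is the $k$-jet at $0$ of a local diffeomorphism $(\mathbb R^d,0)\to(M,p)$. The $k$-frames form the bundle $\mathcal F^kM$, on which $G$ acts by composition.

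**Theorem 1** (Adams [1, Theorem 8.1]). *Let a connected Lie group $G$ of dimension $n$ have a fixpoint rare action on $M$. There is a dense open $G$-invariant set $M_1\subseteq M$ such that the stabilizer of every $n$-frame at every point of $M_1$ is a discrete, finitely generated, free abelian subgroup of the center $Z(G)$.*

In particular, the action on these frames is free if $Z(G)$ is compact.

**The previous proof.** The only earlier proof I know is that of [1]. Its main input is a local freeness theorem [3, Theorem 3.3], the frame bundle analogue of Olver's stabilization theorem [9]. That input rests on a separate paper [2], which shows that the generic stabilizer dimension drops at each level of the tower of frame bundles until it reaches zero. Centrality is then obtained through a natural map $\mathcal F^nM\to\mathcal F^1\mathcal F^{n-1}M$ into an iterated frame bundle [3, Lemma 3.1]. Torsion is excluded using an invariant Riemannian metric and its exponential map. Finite generation is quoted from [4].

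**What is new.** Sections 2 and 3 prove Theorem 1 in full, using no result from [1–4, 9]. The proof needs no stabilization theorem, no analysis of generic orbit dimensions, no iterated frame bundles and no Riemannian geometry. It also describes $M_1$ explicitly: it is the set of points where the infinitesimal generators are determined by their derivatives of order less than $n$. Section 4, which is not needed for Theorem 1, uses the same method to obtain the optimal order.

**Credit for ideas.** Lemma 2 is a Wronskian lemma. Its proof adapts the classical induction of dividing by one function and differentiating. See [7] for the history, going back to Frobenius, and [9] for a Wronskian lemma for vector-valued functions. The observation that one extra derivative forces $\operatorname{Ad}g=1$ is Adams's. The averaging in Step 4 is the device of H. Cartan and Bochner [5].

**Background used.** Besides calculus and basic Lie theory, we use one textbook fact, and only for finite generation: *the fundamental group of a connected Lie group is finitely generated.* This holds because such a group is homeomorphic to the product of a compact Lie group and a Euclidean space (Cartan–Malcev–Iwasawa [6, 8]). It is equivalent to the group-theoretic fact that [1] quotes at the same step.

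## 2. A calculus lemma

For a smooth map $f$, the condition $f=O(|x-p|^k)$ says that all partial derivatives of order less than $k$ vanish at $p$.

A vector space of smooth maps has *unique continuation* if none of its nonzero elements vanishes on a nonempty open set. Restricting such a space to a nonempty open set preserves both this property and the dimension.

**Lemma 2.** *Let $U\subseteq\mathbb R^d$ be nonempty and open. Let $V$ be an $n$-dimensional space of smooth maps $U\to\mathbb R^m$ with unique continuation. Then there is $p\in U$ such that no nonzero $f\in V$ is $O(|x-p|^n)$.*

*Proof.* We induct on $n$, for all $U$ and $m$ at once. The case $n=0$ is trivial. For $n\ge1$, pick a nonzero $e\in V$ and shrink $U$ so that $e$ has no zeros. Define a linear map $D:V\to C^\infty(U,\mathbb R^{d+m})$ by
$$
Df=(\nabla a_f,\ f-a_fe),\qquad\text{where } a_f(x)=\frac{\langle f(x),e(x)\rangle}{|e(x)|^2}.
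$$
If $Df$ vanishes on a ball, then $f=ce$ on that ball for a constant $c$, and hence on all of $U$. Since $De=0$, this shows both that $\ker D=\mathbb Re$ and that $DV$ has unique continuation. Let $p$ be the point given by induction for the $(n-1)$-dimensional space $DV$. If $f=O(|x-p|^n)$, then $Df=O(|x-p|^{n-1})$, so $Df=0$ and $f=ce$. Finally, $f(p)=0$ gives $c=0$. ∎

## 3. Proof of Theorem 1

If $n=0$, then $G$ is trivial, so assume $n\ge1$.

Each $X$ in the Lie algebra $\mathfrak g$ defines a vector field on $M$ with flow $\exp(tX)$. If this field vanishes on a nonempty open set, then every $\exp(tX)$ fixes that set pointwise, so $X=0$. We may therefore regard $\mathfrak g$ as an $n$-dimensional space of vector fields with unique continuation. It is preserved by pullback under each $g\in G$, since $g^*X=\operatorname{Ad}(g^{-1})X$.

**Step 1: the set $M_1$.** Put
$$
M_1=\{p\in M:\ \text{no nonzero }X\in\mathfrak g\text{ is }O(|x-p|^n)\}.
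$$
The condition does not depend on the chart, and $M_1$ is invariant because $g^*\mathfrak g=\mathfrak g$. The set is open because injectivity of the linear map $X\mapsto(\partial^\alpha X(p))_{|\alpha|<n}$ is an open condition on $p$. It is dense because, by Lemma 2, it meets the domain of every chart.

Now fix an $n$-frame at a point $p\in M_1$, and use a representative of the frame as a chart, with $p=0$. The stabilizer of the frame is the closed subgroup
$$
\Gamma=\{g\in G:\ g(x)=x+O(|x|^{n+1})\}.
$$

**Step 2: $\Gamma$ is central.** Let $g\in\Gamma$ and $X\in\mathfrak g$. Since $g'(x)=I+O(|x|^n)$, we have
$$
(g^*X)(x)=g'(x)^{-1}X(g(x))=X(x)+O(|x|^n). \tag{1}
$$
The difference $g^*X-X$ lies in $\mathfrak g$, so it is zero because $p\in M_1$. Thus $\operatorname{Ad}g=1$. As $G$ is connected, $g$ is central.

**Step 3: $\Gamma$ is discrete.** Let $X$ belong to the Lie algebra of the closed subgroup $\Gamma$. The Taylor coefficients of $x\mapsto\exp(tX)x$ at $0$, up to degree $n$, do not depend on $t$. Differentiating at $t=0$ gives $X=O(|x|^{n+1})$. Hence $X=0$, and $\Gamma$ is discrete.

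**Step 4: $\Gamma$ is torsion-free.** Let $g\in\Gamma$ have finite order $r$. Near $0$, put
$$
h(x)=x+g(x)+\dots+g^{r-1}(x).
$$
Then $h'(0)=rI$, so $h$ is injective near $0$. Since $h(g(x))=h(x)$, we get $g(x)=x$ near $0$. The action is fixpoint rare, so $g=1$.

**Step 5: $\Gamma$ is finitely generated.** By Steps 2 and 3, $G\to G/\Gamma$ is a covering of connected Lie groups with deck group $\Gamma$. So $\Gamma$ is a quotient of the finitely generated group $\pi_1(G/\Gamma)$.

A finitely generated torsion-free abelian group is free abelian. This proves Theorem 1. ∎

## 4. A by-product: the optimal order

**Theorem 3.** *For $n\ge2$, Theorem 1 holds for $(n-1)$-frames, over a possibly smaller dense open invariant set. For every $n\ge2$, there is an action for which it fails for $(n-2)$-frames.*

We use the following variant of Lemma 2.

$(*)$ *If two elements $e_1,e_2\in V$ have linearly independent values at some point, then the exponent in Lemma 2 can be lowered to $\dim V-1$.*

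To see this, shrink $U$ so that $e_1,e_2$ are independent everywhere. Let $a_1e_1+a_2e_2$ be the pointwise orthogonal projection of $f$ onto their span, and put
$$
Df=(\nabla a_1,\ \nabla a_2,\ f-a_1e_1-a_2e_2).
$$
As before, $\ker D=\mathbb Re_1+\mathbb Re_2$ and $DV$ has unique continuation. Apply Lemma 2 to $DV$, which has dimension $\dim V-2$, and conclude in the same way.

*Proof of Theorem 3.* In a chart centered at $p$, the stabilizer of an $(n-1)$-frame at $p$ is
$$
\Gamma'=\{g\in G:\ g(x)=x+O(|x|^n)\}.
$$
For $p\in M_1$, Step 3 still gives $X=O(|x|^n)$, hence $X=0$. Step 4 needs only $g'(0)=I$. In view of Step 5, it remains to prove centrality, so we may assume that $\mathfrak g$ is not abelian.

Let $A\subseteq M_1$ be the open invariant set of points $p$ at which no nonzero $X\in\mathfrak g$ is $O(|x-p|^{n-1})$. At these points $\Gamma'$ is central, by Step 2 with $n-1$ in place of $n$. Let $B$ be the set of points of $M_1\setminus\overline A$ at which some bracket $[T,Y]$, with $T,Y\in\mathfrak g$, is nonzero. Then $A\cup B$ is open and invariant, and it is dense by unique continuation.

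Fix $p\in B$ and such a pair $T,Y$. They cannot both vanish at $p$, so suppose $T(p)\ne0$. Choose a coordinate ball $U$ centered at $p$ and disjoint from $A$, in which $T=\partial_1$. By $(*)$, every $X\in\mathfrak g$ has the form $f_X\partial_1$ on $U$.

If $\nabla f_X$ vanishes on a ball, then $X\in\mathbb RT$. So the gradients $\nabla f_X$ form an $(n-1)$-dimensional space with unique continuation. Suppose two of them were independent at some point. Then $(*)$ would give $q\in U$ at which no nonzero $\nabla f_X$ is $O(|x-q|^{n-2})$. Any $X=O(|x-q|^{n-1})$ would lie in $\mathbb RT$ and vanish at $q$, and so would be zero. This would put $q$ in $A$, a contradiction. Hence any two of the gradients are dependent at every point of $U$.

Put $u=f_Y$. Since $[T,Y](p)\ne0$, we have $a:=\partial_1u(0)\ne0$. Subtracting a multiple of $T$ from $Y$, we arrange that $u(0)=0$. As $df_X\wedge du=0$, each $f_X$ is a smooth function of $u$ near $0$. Let $L$ be the $x_1$-axis, with coordinate $t=x_1$. Since $u$ is also a local coordinate on $L$, and $p\in M_1$,
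$$
f_X|_L=O(|t|^n)\quad\Longrightarrow\quad f_X=O(|u|^n)=O(|x|^n)\quad\Longrightarrow\quad X=0. \tag{2}
$$

Let $g\in\Gamma'$. Since $g'(x)=I+O(|x|^{n-1})$ and $Y(0)=0$, equation (1) still holds for $Y$. Hence $g^*Y=Y$. The field $g_*T\in\mathfrak g$ is tangent to $L$, so $g$ preserves $L$ near $0$. Write its restriction as $\gamma(t)=t+ct^n+O(|t|^{n+1})$. On $L$, the equation $g^*Y=Y$ reads
$$
u(\gamma(t))-u(t)=(\gamma'(t)-1)\,u(t).
$$
Comparing coefficients of $t^n$ gives $ac=nac$, so $c=0$. Consequently, for every $X\in\mathfrak g$, we have on $L$
$$
f_{g^*X}(t)=\frac{f_X(\gamma(t))}{\gamma'(t)}=f_X(t)+O(|t|^n).
$$
By (2), $g^*X=X$. Thus $g$ is central.

For optimality, let $G\cong\mathbb R^n$ be the additive group of real polynomials $P$ of degree less than $n$, acting on $\mathbb R^2$ by $(x,y)\mapsto(x,y+P(x))$. This action is fixpoint rare. Every $(n-2)$-frame at $(x_0,y_0)$ is fixed by all real multiples of $(x-x_0)^{n-1}$, so no $(n-2)$-frame has a discrete stabilizer. ∎
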